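\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Cor}[Thm]{\indent Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\newtheorem{Ex}[Thm]{\indent Example}
\newtheorem{Prob}[Thm]{\indent Problem}
\renewcommand{\qedsymbol}{{\bf q.e.d.}}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
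\DeclareMathOperator{\Spec}{Spec}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Locality of geometric extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that geometric extensions with modular or $p$-adic coefficients
do not in general commute with restriction to open sub-varieties, and
determine the exact dimensions in which they do, for complex and for
real varieties.
\end{abstract}

\bigskip

\noindent {\footnotesize Math.\ Subj.\ Class.\ (2020) numbers: 14F43
(14P25, 32S60, 55N33).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The aim of this article is to decide whether the geometric extension of
an algebraic variety is a local object. \\

Let $f: X \to Y$ be a resolution of a complex variety. By the
Decomposition Theorem \cite{BBD}, the derived direct image $f_* \BQ_X$ is
the direct sum of the intersection complex of $Y$ and of a complex
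supported on a proper closed subset. The intersection complex can also be
described without reference to $f$, by conditions on its stalks and
costalks. It therefore commutes with restriction to open subsets, and its
stalk at a point is an invariant of the singularity at that point. \\

If $\BQ$ is replaced by a field $\Lambda$ of characteristic $p > 0$, or
by $\Lambda = \BZ_p$, then the Decomposition Theorem fails. McNamara
\cite{M} and Hone--Williamson \cite{HW} showed that part of it survives:
$f_* \Lambda_X$ has exactly one indecomposable direct factor with dense
support, and this factor does not depend on $f$. It is called the
\emph{geometric extension}, and denoted $\CE(Y)$. On Schubert varieties,
one recovers the \emph{parity sheaves} of \cite{JMW}. Hone \cite{H} has
carried the construction over to the real points of real varieties, with
$\Lambda = \BF_2$, where it provides a substitute for intersection
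cohomology. \\

Indecomposability is a global condition. Given a non-empty Zariski-open
$j: V \hookrightarrow Y$, it is thus not clear whether
\[
j^* \CE(Y) \cong \CE(V) \; . \tag{L}
\]
Baine and Hone prove (L) for a variant of $\CE(Y)$ defined by means of
numerical motives \cite[Prop.~22]{BH}, and leave open the question of its
validity for the geometric extension itself \cite[Sect.~3.3]{BH}. In the
real setting, Hone asks for an intrinsic characterization of $\CE(Y)$,
the models being the descriptions of intersection complexes and of parity
sheaves by their stalks and costalks \cite[Question~5.1]{H}. He points
out that an answer cannot be purely topological. Note that any answer by
local conditions, topological or not, would imply (L). \\

We show that \emph{(L) holds for all complex varieties of dimension $n$
if and only if $n \le 3$, and for all real varieties of dimension $n$ if
and only if $n \le 2$}. In the complex case, this is true for every
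prime $p$. Thus, the answer to the question of Baine and Hone is
negative, and no characterization of geometric extensions by local
conditions exists, over $\BC$ or over $\BR$. The failure is not repaired
by passing to germs. In our examples, $V$ is the complement of a single
point, and (L) fails on every neighbourhood of this point. \\

The examples are singular along a line, over which the resolution has two
exceptional divisors. We arrange for both normal bundles to be $p$-th
powers. Modulo $p$, the self-intersections then vanish, and a direct
factor supported on the line can only come from the intersection of the
two divisors. For complex fourfolds, this intersection is an elliptic
fibration with one fibre of multiplicity $p$. Away from that fibre, it has
a \emph{continuous} section, which splits off a direct factor. The
multiple fibre prevents the splitting from extending. \\

The paper is organized as follows. Section~\ref{1} lists the facts on
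constructible sheaves that will be used. Section~\ref{2} recalls the
definition of $\CE(Y)$, and relates (L) to the extension of endomorphisms
from $V$ to $Y$ (Proposition~\ref{full}). The main results are stated in
Section~\ref{3}. Theorem~\ref{pos} establishes (L) in small dimensions,
Theorem~\ref{neg} describes the counterexamples, and
Corollaries~\ref{dim} and \ref{germ} draw the consequences mentioned
above. We also record two problems that we have not solved. The proof of
Theorem~\ref{neg} occupies Section~\ref{4}. \\

{\bf Conventions}: We fix a prime $p$, and treat two cases
simultaneously. In the \emph{complex case}, $k = \BC$, and $\Lambda$ is
$\BZ_p$ or a field of characteristic $p$. In the \emph{real case},
$k = \BR$, $p = 2$ and $\Lambda = \BF_2$. We put $c := \dim_\BR k$.
A \emph{variety} is a geometrically integral, separated $k$-scheme of
finite type, and a \emph{resolution} is a proper birational morphism from
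a smooth variety. Sheaves on a $k$-scheme $Y$ are sheaves of
$\Lambda$-modules on $Y(k)$, with its classical topology. All functors
are derived.

\section{Review of constructible sheaves}
\label{1}

For a locally compact semi-algebraic space $\Omega$, denote by
$\CD(\Omega)$ the bounded derived category of complexes whose cohomology
sheaves have finitely generated stalks, and are locally constant along a
finite semi-algebraic stratification. Write $\CD(Y)$ for $\CD(Y(k))$. We
use the six operations on these categories \cite[Chap.~II, III,
VIII]{KS}, and in particular the following facts. \\

(A)~\emph{Krull--Schmidt property.} The category $\CD(\Omega)$ is
pseudo-Abelian, and its groups of morphisms are finitely generated over
$\Lambda$. Hence every object is a finite direct sum of indecomposable
objects, which are unique up to order and isomorphism, and whose
endomorphism rings are local \cite[Sect.~4]{K}. The maximal ideal of such
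a ring contains $p$. An indecomposable direct factor of
$\CF_1 \oplus \CF_2$ is a direct factor of $\CF_1$ or of $\CF_2$. \\

(B)~\emph{Base change and duality.} Direct images under proper maps
commute with base change, and with Verdier duality $\BD$. The latter is
an anti-equivalence of $\CD(\Omega)$ preserving supports. If $\Omega$ is
a manifold of dimension $d$, oriented with respect to $\Lambda$, then
$\BD \Lambda_\Omega \cong \Lambda_\Omega[d]$. This applies to $X(k)$ for
smooth $X$, with $d = c \dim X$. \\

(C)~\emph{Gysin morphisms.} Let $D$ be a smooth divisor in a smooth
variety $X$. We omit direct images under closed immersions from the
notation. The \emph{Gysin morphism}
\[
\gamma: \Lambda_D[-c] \longrightarrow \Lambda_X
\]
is, up to a shift, the dual of the restriction
$\rho: \Lambda_X \to \Lambda_D$. The composition $\rho \gamma$ is
multiplication by the Euler class of the normal bundle of $D$,
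\emph{i.e.}, by its first Chern class in the complex case, and by its
first Stiefel--Whitney class in the real case. It is thus divisible by
$p$ if the normal bundle is a $p$-th power. If $D'$ is a second smooth
divisor, transversal to $D$, then the composition
$\Lambda_D[-c] \to \Lambda_X \to \Lambda_{D'}$ equals
\[
\Lambda_D[-c] \longrightarrow \Lambda_{D \cap D'}[-c]
\longrightarrow \Lambda_{D'} \; ,
\]
the restriction followed by the Gysin morphism of $D \cap D'$ in $D'$.
Finally, if $q: D' \to \Gamma$ is a $\BP^1$-bundle with a section, then
integration along the fibres $q_* \Lambda_{D'} \to \Lambda_\Gamma[-c]$ is
left inverse to the direct image under $q$ of the Gysin morphism of the
section. \\

(D)~\emph{Correspondences.} Let $f: X \to Y$ be proper, with $X$ smooth
of dimension $n$. Adjunction and base change yield an isomorphism
\[
\End_{\CD(Y)} ( f_* \Lambda_X ) \cong
H^{BM}_{cn} \bigl( (X \times_Y X)(k) , \Lambda \bigr)
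\]
with Borel--Moore homology (cf.~\cite[Sect.~8.6]{CG}). It is compatible
with restriction to open subsets of $Y$.

\section{Definition of the geometric extension}
\label{2}

Fix a variety $Y$ and a resolution $f: X \to Y$. Call an object of
$\CD(Y)$ \emph{negligible} if it is supported on a proper Zariski-closed
subset of $Y$. By point~(A) of Section~\ref{1}, there is a decomposition
\[
f_* \Lambda_X \cong \CE(Y) \oplus K \; ,
\]
in which $K$ is negligible, and $\CE(Y)$ has no non-zero negligible
direct factor. Both terms are unique up to isomorphism.

\begin{Def} \label{def}
The object $\CE(Y)$ is the \emph{geometric extension} on $Y$.
\end{Def}

The notation is justified by the following result.

\begin{Thm}[{\cite{M}, \cite{HW} for $k = \BC$; \cite{H} for $k = \BR$}]
The isomorphism class of $\CE(Y)$ is independent of the resolution $f$.
\end{Thm}

\begin{Rem} \label{fin}
(a)~A negligible direct factor of $f_* \Lambda_X$ vanishes on any
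Zariski-open subset over which $f$ is finite. Indeed, on such a subset,
$f_* \Lambda_X$ is a sheaf. Its local sections are locally constant
functions on open subsets of the manifold $X(k)$, and a proper
Zariski-closed subset of $X$ is nowhere dense in $X(k)$. \\[0.1cm]
(b)~In the complex case, the locus over which $f$ is an isomorphism is
connected. Exactly one indecomposable direct factor of $f_* \Lambda_X$ is
non-zero there. Hence $\CE(Y)$ is indecomposable, and
Definition~\ref{def} agrees with the description given in the
Introduction.
\end{Rem}

Let $j: V \hookrightarrow Y$ be a non-empty open sub-variety. The base
change of $f$ to $V$ is a resolution of $V$. Therefore, $j^* \CE(Y)$ is
the direct sum of $\CE(V)$ and of a negligible object, and (L) means that
this object is zero. Let us say that \emph{locality holds on $Y$} if (L)
is true for all $V$. \\

The next statement adapts an argument of Wildeshaus, who deduces the
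compatibility of the motivic intersection complex with restriction from
the fullness of $j^*$ on Chow motives \cite[Thm.~1.7~(b), Prop.~2.5]{W}.

\begin{Prop} \label{full}
Let $k = \BC$. If
\[
j^* : \End_{\CD(Y)} ( f_* \Lambda_X ) \longrightarrow
\End_{\CD(V)} ( j^* f_* \Lambda_X )
\]
is surjective, then $j^* \CE(Y) \cong \CE(V)$.
\end{Prop}

\begin{proof}
Surjectivity is inherited by the direct factor $\CE(Y)$. The ring
$\End ( j^* \CE(Y) )$ is thus a non-zero quotient of $\End ( \CE(Y) )$,
which is local by Remark~\ref{fin}~(b). Hence $j^* \CE(Y)$ is
indecomposable. Since it contains $\CE(V) \ne 0$ as a direct factor, the
two objects are isomorphic.
\end{proof}

\section{Behaviour under restriction}
\label{3}

Recall that a resolution $X \to Y$ is \emph{semismall} if
$\dim X \times_Y X = \dim X$. For complex varieties, the endomorphisms of
$f_* \Lambda_X$ are then given by algebraic cycles (cf.~\cite{CM}). This
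is the reason behind part~(a) of the following.

\begin{Thm} \label{pos}
Locality holds on $Y$ in each of the following cases. \\[0.1cm]
(a)~$k = \BC$, and $Y$ has a resolution which is semismall over the
complement of a finite set. \\[0.1cm]
(b)~$k = \BC$, and $\dim Y \le 3$. \\[0.1cm]
(c)~$k = \BR$, and $\dim Y \le 2$.
\end{Thm}

\begin{proof}
Let $n := \dim Y$, and let $j: V \hookrightarrow Y$ be open and
non-empty.

(a)~Let $f: X \to Y$ be semismall outside the finite set $\Sigma$. For a
subset $A$ of $Y$, denote by $W_A$ its pre-image in $W := X \times_Y X$.
By Proposition~\ref{full} and point~(D) of Section~\ref{1}, it suffices
to show that every $\alpha \in H^{BM}_{2n}(W_V)$ is the restriction of a
class on $W$. Consider the exact sequence
\[
H^{BM}_{2n}(W_{V \cap \Sigma}) \longrightarrow H^{BM}_{2n}(W_V)
\longrightarrow H^{BM}_{2n}(W_{V - \Sigma}) \; .
\]
Since $W_{V - \Sigma}$ has dimension $n$, the group on the right is
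generated by the fundamental classes of its $n$-dimensional irreducible
components. These are restrictions of the fundamental classes of their
closures in $W$. After subtracting from $\alpha$ the restriction of a
class on $W$, we may thus assume that $\alpha$ comes from the group on
the left. But $W_{V \cap \Sigma}$ is closed in $W$, so the first arrow
factors through $H^{BM}_{2n}(W)$.

(b)~Let $f: X \to Y$ be any resolution. For $e \ge 1$, the set of points
of $Y$ with fibre of dimension $e$ has dimension at most $n - 1 - e$. It
is therefore finite if $e \ge 2$. For $e = 1$, its pre-image in
$X \times_Y X$ has dimension at most $n$. Thus, (a) applies.

(c)~A resolution of $Y$ is finite over the complement of a finite set. By
Remark~\ref{fin}~(a), a negligible direct factor $K$ of $j^* \CE(Y)$ has
finite support, so that $j_! K = j_* K$. By adjunction, the inclusion of
$K$ and the projection to $K$ extend to morphisms
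\[
j_! K \longrightarrow \CE(Y) \longrightarrow j_* K \; ,
\]
whose composition is the identity. By definition of $\CE(Y)$, this forces
$K = 0$.
\end{proof}

These bounds on the dimension cannot be improved.

\begin{Thm} \label{neg}
Let $n \ge c + 2$. There exist a normal affine variety $Y$ of dimension
$n$, a closed sub-variety $Z \cong \BA^1$, a point $y_0 \in Z(k)$, and a
resolution $f: X \to Y$ which is an isomorphism over $Y - Z$, with the
following properties. \\[0.1cm]
(a)~Let $\Omega$ be an open semi-algebraic neighbourhood of $y_0$ in
$Y(k)$, such that $\Omega \cap Z(k)$ is connected. Then
$(f_* \Lambda_X)|_\Omega$ has no non-zero direct factor supported on $Z$.
In particular, $\CE(Y) = f_* \Lambda_X$. \\[0.1cm]
(b)~The restriction of $f_* \Lambda_X$ to $V := Y - \{ y_0 \}$ contains
$\Lambda_{Z - \{ y_0 \}}[-c]$ as a direct factor. In particular,
$\CE(Y)|_V \not\cong \CE(V)$.
\end{Thm}

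We postpone the proof to Section~\ref{4}, and first discuss the
consequences. Theorems~\ref{pos} and \ref{neg} combine to give the
statement announced in the Introduction.

\begin{Cor} \label{dim}
Locality holds on all varieties of dimension $n$ if and only if
$n \le c + 1$, \emph{i.e.}, $n \le 3$ in the complex case, and $n \le 2$
in the real case.
\end{Cor}

One could try to obtain a local object by gluing the geometric extensions
of sufficiently small open subsets. This is not possible.

\begin{Cor} \label{germ}
Let $Y$ be as in Theorem~\ref{neg}. There is no $\CF \in \CD(Y)$ such
that every point of $Y(k)$ has arbitrarily small Zariski neighbourhoods
$U$ with $\CF|_U \cong \CE(U)$.
\end{Cor}

\begin{proof}
Assume that $\CF$ exists. Choose such a neighbourhood $U$ of $y_0$, and
let $I$ be the connected component of $y_0$ in $(U \cap Z)(k)$. Apply
Theorem~\ref{neg}~(a) to the complement $\Omega$ in $U(k)$ of the other
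components. We see that $\CE(U)$, and hence $\CF$, has the same stalks as
$f_* \Lambda_X$ at all points of $I$.

Now choose $z \in I - \{ y_0 \}$, and a neighbourhood $U' \subset V$ of
$z$ with $\CF|_{U'} \cong \CE(U')$. By Theorem~\ref{neg}~(b), the rank of
$\CH^c(\CE(U'))_z$ is strictly smaller than that of
$\CH^c(f_* \Lambda_X)_z$. This is a contradiction.
\end{proof}

\begin{Rem}
(a)~Consider any condition on complexes which is inherited by
restrictions to open sub-varieties, as are pointwise conditions on stalks
and costalks. If it is satisfied by all geometric extensions, then on the
variety $V$ of Theorem~\ref{neg}, it is satisfied by both $\CE(V)$ and
$\CE(Y)|_V$. These are non-isomorphic extensions of the constant sheaf on
$V - Z$. Hence the condition does not characterize geometric extensions.
An answer to \cite[Question~5.1]{H} must therefore involve a global
condition. \\[0.1cm]
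(b)~A construction which commutes with restriction, such as the one of
\cite[Sect.~3.3]{BH}, cannot agree with the geometric extension on both
$Y$ and $V$. \\[0.1cm]
(c)~Locality fails on any variety $\overline{Y}$ containing $Y$ as an
open subset, since $\CE(Y)$ is a direct factor of
$\CE(\overline{Y})|_Y$. In particular, there are normal projective
counterexamples.
\end{Rem}

In our complex examples, the fibres of $f$ over $Z$ have non-zero
cohomology in odd degrees.

\begin{Prob}
Let $k = \BC$ and $\Lambda = \BF_p$. Decide whether locality holds on
every variety admitting a resolution whose fibres have cohomology in even
degrees only.
\end{Prob}

\begin{Prob}
Determine the dimensions in which locality holds for the $K$-theoretic
geometric extensions of \cite{HW}.
\end{Prob}

\section{On the failure of locality}
\label{4}

Our construction starts from a pencil. Let $S$ be a smooth projective
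variety, $G$ a line bundle on $S$, and $s_0$, $s_1$ linearly independent
sections of $G^{\otimes p}$ without common zero. Let $B := \BA^1$, with
coordinate $b$, and put
\[
T := S \times B \quad , \quad s := s_1 - b s_0 \quad , \quad
\Gamma := \{ s = 0 \} \subset T \; .
\]
Line bundles and their inverse images will be denoted by the same symbol.
The section $\partial s / \partial b = - s_0$ does not vanish anywhere on
$\Gamma$. Hence $\Gamma$ is a smooth divisor. It projects isomorphically
onto $\{ s_0 \ne 0 \} \subset S$, and the second projection
\[
g: \Gamma \longrightarrow B
\]
is proper, and given by the function $s_1 / s_0$.

\begin{Def} \label{adm}
The pencil $(S,G,s_0,s_1)$ is \emph{admissible} if the following
conditions hold.
\begin{enumerate}
\item[(1)] The map $\Gamma(k) \to B(k)$ has a continuous section over
$B(k) - \{ 0 \}$.
\item[(2)] For every open ball $\Delta \subset B(k)$ centred at $0$, the
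complex $(g_* \Lambda_\Gamma)|_\Delta$ has no non-zero direct factor all
of whose cohomology sheaves are constant.
\end{enumerate}
\end{Def}

\begin{Prop} \label{exist}
Admissible pencils exist in every dimension $\dim S \ge c$.
\end{Prop}

\begin{proof}
Condition~(2) for $\Lambda = \BZ_p$ follows from condition~(2) for
$\BF_p$, by derived reduction modulo $p$ and Nakayama's lemma. We may
thus assume $\Lambda$ to be a field. Since $\Delta$ is contractible, a
complex with constant cohomology sheaves is then a direct sum of shifts
of $\Lambda_\Delta$. So (2) means that no shift of $\Lambda_\Delta$ is a
direct factor of $(g_* \Lambda_\Gamma)|_\Delta$.

Replacing $S$ by $S \times \BP^m$ preserves (1), and replaces
$g_* \Lambda_\Gamma$ by a direct sum of shifts of itself. By point~(A) of
Section~\ref{1}, it preserves (2) as well. It remains to treat
$\dim S = c$. \\

\emph{The complex case.} Let $E$ be an elliptic curve. Identify the
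topological group $E(\BC)$ with $(\BR / \BZ)^2$, and let $\BZ / p \BZ$ act
on $E \times \BP^1$ through
\[
(\theta, \theta', z) \longmapsto
\bigl( \theta + 1/p \, , \, \theta' \, , \, e^{2 \pi i / p} z \bigr) \; .
\]
This action is algebraic and free. The quotient $S$ is a smooth
projective surface, on which $z^p$ defines a morphism to $\BP^1$. The
fibre over $0$ equals $p E_0$, where $E_0$ is the image of
$E \times \{ 0 \}$. Put $G := \CO_S(E_0)$. Then $G^{\otimes p}$ is the
inverse image of $\CO(1)$, and we choose $s_0$, $s_1$ to be the inverse
images of the homogeneous coordinates, with $s_1 / s_0 = z^p$. Thus,
$\Gamma$ is the quotient of $E \times \BA^1$, and $g = z^p$.

A section as in (1) is given by sending $r e^{2 \pi i \theta}$, for
$r > 0$ and $\theta \in \BR$, to the class of
\[
\bigl( \theta / p \, , \, 0 \, , \,
r^{1/p} e^{2 \pi i \theta / p} \bigr) \; .
\]
This class is unchanged when $\theta$ is replaced by $\theta + 1$.

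In order to check (2), write $\Gamma(\BC) = Q \times \BR / \BZ$, where
$Q$ is the quotient of $\BR / \BZ \times \BC$, with coordinates
$(\theta,z)$. The map $g$ factors through a proper map $g_Q: Q \to \BC$,
and
\[
(g_* \Lambda_\Gamma)|_\Delta \cong \CA \oplus \CA[-1] \; , \quad
\text{where} \quad \CA := (g_{Q,*} \Lambda_Q)|_\Delta \; .
\]
The fibres of $g_Q$ are circles. Hence the only shifts of
$\Lambda_\Delta$ which might be direct factors of $\CA$ are
$\Lambda_\Delta$ and $\Lambda_\Delta[-1]$. The pre-image of a disc centred
at $0$ retracts onto the central fibre, and the retraction has degree $p$
on every other fibre. Therefore, each germ of $\CH^1(\CA)$ at $0$ vanishes
at the nearby points. This excludes $\Lambda_\Delta[-1]$. Furthermore,
$Q$ is an oriented manifold of dimension three, whence
$\BD \CA \cong \CA[3]$. If $\Lambda_\Delta$ were a direct factor of $\CA$,
then so would be $(\BD \Lambda_\Delta)[-3] = \Lambda_\Delta[-1]$. \\

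\emph{The real case.} Take $S = \BP^1$, $G = \CO(2)$, and
\[
s_0 = xy (x^2 + y^2) \quad , \quad s_1 = (x^2 - y^2)^2 \; .
\]
Setting $y = 1$, we have $\Gamma(\BR) = \BR - \{ 0 \}$, and
\[
g(x) = w - \frac{4}{w} \; , \quad \text{where} \quad
w = x + \frac{1}{x} \; .
\]
The function $g$ is odd, and maps $(1,\infty)$ homeomorphically onto
$(0,\infty)$. This gives (1). It is non-negative on one connected
component of $\Gamma(\BR)$, and non-positive on the other. Hence
$g_* \Lambda_\Gamma$ is the direct sum of two complexes, each of which is
supported on a half-line ending at $0$. By point~(A), this implies (2).
\end{proof}

For the rest of this section, fix an admissible pencil with
$\dim S = n - 2$. Choose a line bundle $N$ on $S$ which is a $p$-th power,
and such that the dual of $N \otimes G$ is ample. Put
\[
M := (N \otimes G)^{\otimes p} \; .
\]
Let $X_0$ be the total space of $M$ over $T$, and $\xi$ the tautological
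section of $M$ on $X_0$. Let $P \to T$ be the bundle of lines in
$N \oplus \CO$. Its homogeneous coordinates $u$ and $v$ are sections of
$N \otimes \CO_P(1)$ and of $\CO_P(1)$, respectively. Define
\[
X := \{ \xi v^p = s u^p \} \subset X_0 \times_T P \; ;
\]
note that both sides of the equation are sections of
$M \otimes \CO_P(p)$. The locus $\{ \xi = 0 \}$ in $X$ is the union $D$
of
\[
D_1 := \{ \xi = u = 0 \} \cong T \quad \text{and} \quad
D_2 := \{ \xi = s = 0 \} \cong P \times_T \Gamma \; .
\]
Thus, $q: D_2 \to \Gamma$ is a $\BP^1$-bundle, and
$D_1 \cap D_2 \cong \Gamma$ is a section of $q$. Denote by $\pi$, $\pi_1$
and $\pi_2$ the projections from $D$, $D_1$ and $D_2$ to $B$.

\begin{Prop} \label{geom}
(i)~$X$ is a smooth variety of dimension $n$. The divisors $D_1$ and
$D_2$ are transversal, and their normal bundles are $p$-th powers.
\\[0.1cm]
(ii)~There are a normal affine variety $Y$, a closed sub-variety
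$Z \cong B$, and a resolution $f: X \to Y$ which is an isomorphism over
$Y - Z$, such that $f^{-1}(Z) = D$ as sets, and $f|_D = \pi$.
\end{Prop}

\begin{proof}
(i)~On $\{ v \ne 0 \}$, the equation of $X$ reads $\xi = s (u/v)^p$. The
coordinate $u/v$ therefore identifies this open subset of $X$ with the
total space of $N$ over $T$. There, $D_1$ is the zero section, and $D_2$
is the pre-image of $\Gamma$. In particular, the two divisors are
transversal, and the normal bundle of $D_1$ equals $N$.

At a point of $X$ where $v = 0$, we have $u \ne 0$ and $s = 0$, hence
$s_0 \ne 0$. Near such a point, the equation can be solved for $b$:
\[
b = \bigl( s_1 - \xi (v/u)^p \bigr) / s_0 \; .
\]
After trivializing the bundles, we see that $\xi$ and $v/u$, together with
local coordinates on $S$, are local coordinates on $X$. It follows that
$X$ is smooth, and that $\{ v \ne 0 \}$ is dense in $X$. In this second
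chart, $D_2$ is given by $\xi = 0$. The two charts together show that the
divisor of $\xi$ equals $p D_1 + D_2$. Consequently,
\[
\CO_X(D_2) \cong
\bigl( N \otimes G \otimes \CO_X(-D_1) \bigr)^{\otimes p} \; .
\]

(ii)~Let
\[
C := \Spec \bigoplus_{m \ge 0} H^0 \bigl( S , M^{\otimes (-m)} \bigr) \; ,
\]
and let $o \in C$ be the vertex. The dual of $M$ being ample, the natural
morphism from the total space of $M$ over $S$ to $C$ is proper. The
pre-image of $o$ is the zero section, and the morphism is an isomorphism
over $C - \{ o \}$ \cite[Sect.~8.8]{EGA}. We get a proper morphism
\[
h: X \longrightarrow X_0 \longrightarrow C \times B \; .
\]
Define $f: X \to Y$ by the Stein factorization of $h$. The variety $Y$ is
normal, and finite over $C \times B$, hence affine. Let $Z$ be the reduced
pre-image of $\{ o \} \times B$ in $Y$. Then $f^{-1}(Z) = D$.

The fibres of $X \to X_0$ are finite outside the zero section. Thus, $h$
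is finite outside $\{ o \} \times B$, and $f$ is an isomorphism over
$Y - Z$. A geometric fibre of $\pi$ is the union of a copy of $S$ and of
projective lines meeting it, and is therefore connected. Hence the finite
morphism $Z \to B$ is bijective on geometric points. Since $B$ is normal
and $k$ has characteristic zero, it is an isomorphism.
\end{proof}

Identify $Z$ with $B$, and let $y_0$ be the origin. Direct factors of
$f_* \Lambda_X$ are governed by the composition of Gysin and restriction
morphisms, as in the method of intersection forms of \cite{CM2} and
\cite[Sect.~3]{JMW}. We apply this method over an open subset of $Z$
rather than at a point.

\begin{Prop} \label{fact}
Let $\Omega \subset Y(k)$ be open and semi-algebraic, and put
$I := \Omega \cap Z(k)$. Let $K$ be an indecomposable direct factor of
$(f_* \Lambda_X)|_\Omega$ which is supported on $I$. Then $K$ is a direct
factor of $(g_* \Lambda_\Gamma)|_I [-c]$, and also of a shift of
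$(\pi_{1,*} \Lambda_{D_1})|_I$.
\end{Prop}

\begin{proof}
All complexes are understood to be restricted to $\Omega$. Choose
morphisms
\[
K \stackrel{a}{\longrightarrow} f_* \Lambda_X
\stackrel{r}{\longrightarrow} K
\]
with $r a = \id_K$. For $m = 1,2$, we have the Gysin and restriction
morphisms
\[
\pi_{m,*} \Lambda_{D_m} [-c] \stackrel{\gamma_m}{\longrightarrow}
f_* \Lambda_X \stackrel{\rho_m}{\longrightarrow}
\pi_{m,*} \Lambda_{D_m} \; .
\]

We claim that any morphism from $f_* \Lambda_X$ to a complex supported on
$I$ factors through $(\rho_1,\rho_2)$. By adjunction and proper base
change, it factors through the restriction to $\pi_* \Lambda_D$. Consider
the Mayer--Vietoris triangle
\[
\pi_* \Lambda_D \longrightarrow
\pi_{1,*} \Lambda_{D_1} \oplus \pi_{2,*} \Lambda_{D_2} \longrightarrow
g_* \Lambda_\Gamma \longrightarrow \pi_* \Lambda_D [1] \; .
\]
Since $q$ is a retraction of $D_2$ onto $\Gamma$ over $B$, the second
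arrow has a section. Hence the first arrow has a left inverse, and our
claim follows. By duality (points~(B) and (C) of Section~\ref{1}), any
morphism to $f_* \Lambda_X$ from a complex supported on $I$ factors
through $(\gamma_1,\gamma_2)$.

We may thus write $r = r_1 \rho_1 + r_2 \rho_2$ and
$a = \gamma_1 a_1 + \gamma_2 a_2$, and obtain
\[
\id_K = \sum_{l,m = 1}^2 r_l \, \rho_l \gamma_m \, a_m \; .
\]
By Proposition~\ref{geom}~(i) and point~(C), the two terms with $l = m$
are divisible by $p$. They lie in the maximal ideal of the local ring
$\End(K)$. Therefore, one of the two terms with $l \ne m$ is an
automorphism of $K$. By transversality, $\rho_2 \gamma_1$ and
$\rho_1 \gamma_2$ factor as
\[
\pi_{1,*} \Lambda_{D_1} [-c] \longrightarrow g_* \Lambda_\Gamma [-c]
\longrightarrow \pi_{2,*} \Lambda_{D_2}
\]
and
\[
\pi_{2,*} \Lambda_{D_2} [-c] \longrightarrow g_* \Lambda_\Gamma [-c]
\longrightarrow \pi_{1,*} \Lambda_{D_1} \; ,
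\]
respectively. In either case, an automorphism of $K$ factors through
$g_* \Lambda_\Gamma [-c]$, and through a shift of
$\pi_{1,*} \Lambda_{D_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neg}]
Since $n - 2 \ge c$, Proposition~\ref{exist} provides an admissible pencil
of the required dimension. Let $f: X \to Y$, $Z$ and $y_0$ be as above.

(a)~Assume that $(f_* \Lambda_X)|_\Omega$ has a non-zero direct factor $K$
supported on $I = \Omega \cap Z(k)$. We may choose $K$ to be
indecomposable. The morphism $\pi_1$ is the projection from $S \times B$
to $B$, so the cohomology sheaves of $\pi_{1,*} \Lambda_{D_1}$ are
constant. Since $I$ is connected, Proposition~\ref{fact} shows that those
of $K$ are constant on $I$, too. In particular, $K$ remains non-zero on a
ball $\Delta \subset I$ centred at $y_0$. Again by
Proposition~\ref{fact}, $K[c]|_\Delta$ is a direct factor of
$(g_* \Lambda_\Gamma)|_\Delta$. This contradicts condition~(2) of
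Definition~\ref{adm}.

By Remark~\ref{fin}~(a), any negligible direct factor of $f_* \Lambda_X$
is supported on $Z$. Taking $\Omega = Y(k)$, we get
$\CE(Y) = f_* \Lambda_X$.

(b)~Put $Z' := Z - \{ y_0 \}$, and restrict all complexes to $V$. By
condition~(1) of Definition~\ref{adm}, the map $g$ has a continuous
section $\sigma$ over $Z'(k)$. Restriction along $\sigma$ is a left
inverse $\sigma^*$ of the adjunction morphism
$\Lambda_{Z'} \to g_* \Lambda_\Gamma$. Define
\[
a: \Lambda_{Z'}[-c] \longrightarrow \pi_{1,*} \Lambda_{D_1} [-c]
\stackrel{\gamma_1}{\longrightarrow} f_* \Lambda_X \; ,
\]
where the first arrow is the adjunction morphism, and
\[
r: f_* \Lambda_X \stackrel{\rho_2}{\longrightarrow}
\pi_{2,*} \Lambda_{D_2} \longrightarrow g_* \Lambda_\Gamma [-c]
\stackrel{\sigma^*}{\longrightarrow} \Lambda_{Z'}[-c] \; ,
\]
where the second arrow is integration along the fibres of $q$. According
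to point~(C), $\rho_2 \gamma_1$ is the restriction from $D_1$ to $\Gamma$,
followed by the Gysin morphism of the section $\Gamma$ of $q$.
Integration along the fibres is left inverse to the latter. Thus, $r a$ is
the composition of the adjunction morphism
$\Lambda_{Z'}[-c] \to g_* \Lambda_\Gamma[-c]$ and of $\sigma^*$, which is
the identity. Hence $\CE(Y)|_V$ contains the non-zero negligible direct
factor $\Lambda_{Z'}[-c]$, whereas $\CE(V)$ has no such factor.
\end{proof}

\end{document}
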